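# A short proof of the Guédon–Rudelson theorem on empirical moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guédon and Rudelson used majorizing measures to bound the deviation of the empirical $p$-th moments of a random vector, uniformly over a uniformly convex body. We give an elementary, self-contained proof. A greedy procedure sorts the summands by size. Each size class is estimated by Rademacher contraction and bounded differences, and a union bound and Cauchy–Schwarz finish the argument. The proof works for every bounded set and every $p\ge2$, with a constant linear in $p$.

## 1. Introduction

Throughout, $|\cdot|$ is the Euclidean norm on $\mathbb R^n$, $B_2^n$ is its unit ball, and $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform signs. Logarithms are natural and $m\ge2$.

Let $X_1,\dots,X_m$ be independent copies of a random vector $X$ in $\mathbb R^n$. For $p\ge2$ and a nonempty set $K\subset DB_2^n$, put
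$$
V=\sup_{y\in K}\Big|\frac1m\sum_{j=1}^m|\langle X_j,y\rangle|^p-\mathbb E|\langle X,y\rangle|^p\Big|,
\qquad
B=\sup_{y\in K}\mathbb E|\langle X,y\rangle|^p,
$$
and
$$
Q=\max_{j\le m}|X_j|,\qquad
R=\max_{j\le m}\sup_{y\in K}|\langle X_j,y\rangle|,\qquad
H=\mathbb E\big[(DQ)^2R^{p-2}\big].
$$
We assume $H<\infty$. Since $R\le DQ$, we have $\mathbb ER^p\le H\le\mathbb E(DQ)^p$.

The main theorem of Guédon and Rudelson is the following.

**Theorem GR** ([GR, Theorem 3]). *Let $p\ge q\ge2$ and $1/q+1/q^*=1$. Suppose that $K\subset DB_2^n$ is a symmetric convex body satisfying, for all $x,y$,*
$$
\Big\|\frac{x+y}2\Big\|_K^q+\lambda^{-q}\Big\|\frac{x-y}2\Big\|_K^q\le\frac{\|x\|_K^q+\|y\|_K^q}2. \tag{1}
$$
*Then $\mathbb EV\le A^2+A\sqrt B$, where, for an absolute constant $C$,*
$$
A=C^p\lambda^p\,\frac{(\log m)^{1/q^*}}{\sqrt m}\,\big(\mathbb E(DQ)^p\big)^{1/2}.
$$

A remark in [GR] sharpens this by replacing $\mathbb E(DQ)^p$ with $H$. We prove a statement that contains both versions.

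**Theorem 1.** *For every $p\ge2$ and every nonempty set $K\subset DB_2^n$,*
$$
\mathbb EV\le A_0^2+A_0\sqrt B,\qquad\text{where}\quad A_0=168\,p\,\sqrt{\frac{H\log m}{m}}.
$$

To deduce Theorem GR, take $y=-x$ in (1), which gives $\lambda\ge1$. Also $(\log m)^{1/2}\le1.21(\log m)^{1/q^*}$ for $m\ge2$, and $1.21\cdot168\,p\le21^p$ for $p\ge2$. So Theorem GR and its sharpened form hold with $C=21$.

### Earlier proofs

The proof in [GR] applies Talagrand's majorizing measure construction to a quasi-metric. It builds growth functionals and verifies their growth condition using uniform convexity, a volume estimate and two applications of the dual Sudakov inequality.

For $p=2$ and $K=B_2^n$, Rudelson [R] gave a short proof from the noncommutative Khintchine inequality. Van Handel [vH] treated the quadratic case by his interpolation approach to chaining.

The most streamlined proof I know for general $p$ is Kosov's [K, Corollary 4.4]. It also gives the best previous bound in the setting of Theorem GR:
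$$
A^2=C(p,q,\lambda)\,\frac{H+(\log m)\,\mathbb ER^p}{m}. \tag{2}
$$
It uses the generic chaining bound, an extension of van Handel's theorem, Talagrand's estimate for chaining functionals of uniformly convex bodies, and entropy estimates in Euclidean and uniform norms.

Dai, Kosov and Murasko [DKM] recently obtained essentially optimal bounds for $p$-convex bodies, $p>2$, without reference to a Euclidean ball. Their bounds depend differently on the accuracy, and their proof builds on Kosov's chaining reduction.

### What is new

The main contribution is the proof. It uses no majorizing measures, chaining functionals, Sudakov inequalities, volume estimates or matrix inequalities. Besides symmetrization, it needs two textbook inequalities, each proved in a few lines in Section 2.

The simplification comes from how approximations of $y$ are used. They serve only to decide *which indices $j$ belong to which size class*, and no increments of the process along them are estimated. Once a class is fixed, contraction handles the supremum over the entire ball in one step.

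As by-products, the convexity hypothesis disappears and $(C\lambda)^p$ becomes $168p$. The exponent $1/2$ of the logarithm is already in (2). I do not reprove the finer placement of the logarithm in (2), which is not part of Theorem GR.

Several ingredients have precedents.

- The greedy step is the perceptron argument [N], which Zhang [Z] used to bound covering numbers.
- Size classes defined through approximating vectors appear in [BLM] and [HR].
- Burstein, Iosevich and Krause [BIK] use one greedy budget for all scales, followed by a countable union bound, to prove Bourgain's $\Lambda(p)$ theorem. They also describe companion manuscripts on bounded orthogonal systems, which I have not seen.
- Dai and Kosov [DK] use greedy approximation and dyadic truncations of $|t|^p$ to construct good choices of signs for $p>2$.

## 2. Two standard inequalities

**Contraction** ([LT, Theorem 4.12]). *If $\varphi:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz, $\varphi(0)=0$ and $x_1,\dots,x_d\in B_2^n$, then*
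$$
\mathbb E\sup_{y\in B_2^n}\Big|\sum_{j=1}^d\varepsilon_j\varphi(\langle x_j,y\rangle)\Big|\le2\ell\sqrt d. \tag{3}
$$

*Proof.* We may take $\ell=1$. For a bounded function $g$ on $B_2^n$ and a single sign $\varepsilon$,
$$
\begin{aligned}
2\,\mathbb E\sup_y\big[g(y)+\varepsilon\varphi(\langle x,y\rangle)\big]
&\le\sup_{y,y'}\big[g(y)+g(y')+|\langle x,y-y'\rangle|\big]\\
&=2\,\mathbb E\sup_y\big[g(y)+\varepsilon\langle x,y\rangle\big].
\end{aligned}
$$
The equality holds because symmetry in $y,y'$ lets us drop the absolute value. Applying this to one sign at a time gives
$$
\mathbb E\sup_y\sum_j\varepsilon_j\varphi(\langle x_j,y\rangle)\le\mathbb E\Big|\sum_j\varepsilon_jx_j\Big|\le\sqrt d.
$$
The same holds for $-\varphi$. Both suprema are nonnegative (take $y=0$), so adding the two bounds gives (3). ∎

**Bounded differences** ([M]). *If $F(\varepsilon_1,\dots,\varepsilon_d)$ changes by at most $2b/\sqrt d$ when one sign is flipped, then*
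$$
\mathbb P\big(F>\mathbb EF+b\sqrt{2t}\big)\le e^{-t}\qquad(t\ge0). \tag{4}
$$

*Proof.* Revealing the signs in order gives $F-\mathbb EF=\sum_ja_j\varepsilon_j$, where $a_j$ depends only on earlier signs and $|a_j|\le b/\sqrt d$. Hence
$$
\mathbb Ee^{\theta(F-\mathbb EF)}\le\cosh(\theta b/\sqrt d)^d\le e^{\theta^2b^2/2}.
$$
Apply Markov's inequality with $\theta=\sqrt{2t}/b$. ∎

## 3. The key estimate

**Proposition 2.** *Let $r\ge2$ and $x_1,\dots,x_m\in B_2^n$. Let $\psi:\mathbb R\to[0,\infty)$ be $1$-Lipschitz with $\psi(0)=0$, and put $f_j(y)=\psi(\langle x_j,y\rangle)$. Then for every nonempty $T\subset B_2^n$,*
$$
\mathbb E\sup_{y\in T}\Big|\sum_{j=1}^m\varepsilon_jf_j(y)^r\Big|
\le14\,r\,6^{r-1}\sqrt{\log m}\;\sup_{y\in T}\Big(\sum_{j=1}^mf_j(y)^{2r-2}\Big)^{1/2}.
$$

The case $\psi(t)=|t|$, $r=p$ gives, after rescaling, a stronger form of [GR, Lemma 1], the lemma for which majorizing measures were used. We allow general $\psi$ only to get the linear dependence on $p$ in Theorem 1.

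*Proof.* Put $u_k=2^{-k}$ and $L=\lceil\log_4m\rceil$. Then $2^L\le m\le4^L$, so
$$
u_L\le m^{-1/2},\qquad 2L\le m,\qquad L\le\tfrac32\log m.
$$
Steps 1 and 2 do not involve the random signs.

**Step 1: greedy approximation.** Given $y\in B_2^n$, start from $z=z_0=0$ and run the following stages for $k=1,\dots,L$ in order.

> *Stage $k$.* While some $j$ satisfies $|\langle x_j,y-z\rangle|>u_k$, take the least such $j$ and replace $z$ by $z\pm u_kx_j$, using the sign of $\langle x_j,y-z\rangle$. When no such $j$ remains, set $z_k=z$.

A move in stage $k$ decreases $|y-z|^2$ by
$$
2u_k|\langle x_j,y-z\rangle|-u_k^2|x_j|^2\ge u_k^2.
$$
So every stage ends, and the numbers $n_k$ of moves in the stages satisfy $\sum_kn_ku_k^2\le|y|^2\le1$. Let $N_k=n_1+\dots+n_k$. Summing a geometric series gives
$$
\sum_{k=1}^Lu_k^2N_k=\sum_{i=1}^Ln_i\sum_{k=i}^Lu_k^2\le\frac43. \tag{5}
$$
Since $\psi$ is $1$-Lipschitz, the stopping rule gives
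$$
|f_j(y)-f_j(z_k)|\le u_k\qquad(1\le j\le m,\ 0\le k\le L). \tag{6}
$$
For $k=0$ this follows from $|\langle x_j,y\rangle|\le1$.

**Step 2: size classes.** For $1\le k\le L$, let $I_k=I_k(y)$ be the set of $j$ for which $k$ is the first index with $f_j(z_k)>2u_k$. Let $J$ be the set of the remaining $j$.

If $j\in I_k$, then $f_j(z_{k-1})\le2u_{k-1}$. This includes $k=1$, because $f_j(0)=0$. Thus (6) yields
$$
u_k<f_j(y)\le6u_k\quad(j\in I_k),
\qquad
f_j(y)\le3u_L\le\frac3{\sqrt m}\quad(j\in J). \tag{7}
$$

A move is specified by its stage, index and sign, so there are at most $2mL\le m^2$ possible moves. The list of the first $N_k$ moves determines $z_1,\dots,z_k$, and hence $I_k$. Therefore the family
$$
\mathcal I_{k,N}=\{I_k(y):\ y\in B_2^n,\ N_k(y)=N\}
$$
has at most $m^{2N}$ members, for every $N\ge0$.

**Step 3: one fixed class.** For $1\le k\le L$ and a fixed nonempty set $I\subset\{1,\dots,m\}$, define
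$$
Y_k(I)=\frac1{(6u_k)^{r-1}\sqrt{|I|}}\ \sup_{v\in B_2^n}\Big|\sum_{j\in I}\varepsilon_j\min\{f_j(v),6u_k\}^r\Big|.
$$
Set $Y_k(\varnothing)=0$.

The function $t\mapsto\min\{\psi(t),6u_k\}^r$ vanishes at $0$ and is $r(6u_k)^{r-1}$-Lipschitz. So $\mathbb EY_k(I)\le2r$ by (3). Flipping one sign changes $Y_k(I)$ by at most $12u_k/\sqrt{|I|}$, so (4) applies with $b=6u_k$. Since $(2r+6u_k\sqrt{2t})^2\le8r^2+144u_k^2t$, we get
$$
\mathbb P\big(Y_k(I)^2>8r^2+144u_k^2\,t\big)\le e^{-t}\qquad(t\ge0). \tag{8}
$$

**Step 4: all classes at once.** Let $W=W(\varepsilon)$ be the least nonnegative number such that
$$
Y_k(I)^2\le8r^2+144u_k^2\,(3N\log m+W) \tag{9}
$$
for all $1\le k\le L$, $N\ge0$ and $I\in\mathcal I_{k,N}$. By (8) and a union bound, for $s\ge0$,
$$
\mathbb P(W>s)\le L\sum_{N\ge0}m^{2N}m^{-3N}e^{-s}\le2Le^{-s}\le me^{-s}.
$$
Hence
$$
\mathbb EW\le\int_0^\infty\min\{1,me^{-s}\}\,ds=1+\log m\le3\log m.
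$$

Now sum (9) over the classes of any $y\in B_2^n$. Using (5) and $\sum_{k\ge1}u_k^2=1/3$, we obtain
$$
\sum_{k=1}^LY_k(I_k(y))^2\le S:=8r^2L+576\log m+48W. \tag{10}
$$
The random variable $S$ does not depend on $y$, and
$$
\mathbb ES\le(12r^2+720)\log m\le192\,r^2\log m.
$$

**Step 5: Cauchy–Schwarz.** Fix $y\in T$ and write $\sigma(I)=\big(\sum_{j\in I}f_j(y)^{2r-2}\big)^{1/2}$. By (7), truncation at $6u_k$ does not change $f_j(y)$ for $j\in I_k$, and $u_k^{r-1}\sqrt{|I_k|}\le\sigma(I_k)$. Therefore
$$
\Big|\sum_{j\in I_k}\varepsilon_jf_j(y)^r\Big|\le6^{r-1}\,Y_k(I_k)\,\sigma(I_k).
$$
For the remaining indices, (7) gives
$$
\Big|\sum_{j\in J}\varepsilon_jf_j(y)^r\Big|\le\Big(\sum_{j\in J}f_j(y)^2\Big)^{1/2}\sigma(J)\le3\,\sigma(J).
$$
The sets $I_1,\dots,I_L,J$ partition $\{1,\dots,m\}$. Adding these bounds and using Cauchy–Schwarz and (10), we find
$$
\Big|\sum_{j=1}^m\varepsilon_jf_j(y)^r\Big|\le\big(9+36^{r-1}S\big)^{1/2}\Big(\sum_{j=1}^mf_j(y)^{2r-2}\Big)^{1/2}.
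$$
Take the supremum over $y\in T$ and then the expectation. The proposition follows, because
$$
\mathbb E\big(9+36^{r-1}S\big)^{1/2}\le\big(9+192\,r^2\,36^{r-1}\log m\big)^{1/2}\le14\,r\,6^{r-1}\sqrt{\log m}.\qquad∎
$$

## 4. Proof of Theorem 1

First fix $X_1,\dots,X_m$. We claim that
$$
\mathbb E_\varepsilon\sup_{y\in K}\Big|\sum_{j=1}^m\varepsilon_j|\langle X_j,y\rangle|^p\Big|
\le84\,p\sqrt{\log m}\;DQ\,R^{p/2-1}\sup_{y\in K}\Big(\sum_{j=1}^m|\langle X_j,y\rangle|^p\Big)^{1/2}. \tag{11}
$$
This is trivial if $R=0$. Otherwise, by homogeneity, we may assume $D=Q=1$. Put
$$
\ell=\tfrac p2R^{p/2-1},\qquad \psi(t)=\ell^{-1}\min\{|t|,R\}^{p/2}.
$$
Then $\psi$ is $1$-Lipschitz, and $\psi(\langle X_j,y\rangle)^2=\ell^{-2}|\langle X_j,y\rangle|^p$ for $y\in K$. Apply Proposition 2 with $r=2$ and $T=K$, and multiply by $\ell^2$. This gives (11), since $168\,\ell=84\,pR^{p/2-1}$.

The rest is the standard symmetrization argument, as in [GR]. Note that $\mathbb EV\le2\,\mathbb ER^p\le2H<\infty$. Let $(X_j')$ be an independent copy of $(X_j)$. The differences $|\langle X_j,\cdot\rangle|^p-|\langle X_j',\cdot\rangle|^p$ are independent symmetric random functions, so multiplying them by independent signs preserves their joint law. By Jensen's inequality and the triangle inequality,
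$$
\begin{aligned}
\mathbb EV
&\le\frac1m\,\mathbb E\sup_{y\in K}\Big|\sum_j\varepsilon_j\big(|\langle X_j,y\rangle|^p-|\langle X_j',y\rangle|^p\big)\Big|\\
&\le\frac2m\,\mathbb E\sup_{y\in K}\Big|\sum_j\varepsilon_j|\langle X_j,y\rangle|^p\Big|.
\end{aligned}
$$
We have $\sup_{y\in K}\sum_j|\langle X_j,y\rangle|^p\le m(V+B)$. So (11) and Cauchy–Schwarz give
$$
\mathbb EV\le168\,p\sqrt{\frac{\log m}m}\ \mathbb E\big[DQ\,R^{p/2-1}(V+B)^{1/2}\big]\le A_0\,(\mathbb EV+B)^{1/2}.
$$
Solving this quadratic inequality yields
$$
\mathbb EV\le\tfrac12\Big(A_0^2+\sqrt{A_0^4+4A_0^2B}\Big)\le A_0^2+A_0\sqrt B.\qquad∎
$$
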